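\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\Lk}{\mathop{\rm Lk}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Local formulae for characteristic classes\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A local formula with coefficients in an abelian group $G$ takes each combinatorial manifold to a simplicial cycle in which the coefficient of a simplex depends only on its link. Gaifullin proved that for $G=\Q$ these cycles represent exactly the polynomials in the Pontrjagin classes. We prove that, for any $G$, the classes of positive degree so represented on smooth manifolds are exactly the polynomials in the Pontrjagin classes with coefficients in the maximal divisible subgroup of $G$. If $G$ is a $\Z[1/6]$-module, we obtain the corresponding classification on all PL manifolds. We also consider cycles in the barycentric subdivision whose coefficients depend on neighborhoods of any fixed radius. On smooth manifolds they add only the classes given by Whitney's formula for $w_n$.
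\end{abstract}

\section{Introduction}

This paper concerns the following problem: determine the characteristic classes whose Poincar\'e duals can be represented, in every triangulated manifold, by a cycle computed locally from the triangulation alone. We begin with the known results.

H.~Whitney~\cite{Wh} found that the sum of all simplices of codimension $n$ in the barycentric subdivision is a cycle modulo $2$ dual to $w_n$; see~\cite{HT,Ta} for proofs. Formulae for Pontrjagin classes are due to A.~M.~Gabrielov, I.~M.~Gelfand and M.~V.~Losik~\cite{GGL}, to I.~M.~Gelfand and R.~D.~MacPherson~\cite{GMP}, and to J.~Cheeger~\cite{C}. Their coefficients are rational or real. N.~Levitt and C.~Rourke~\cite{LR} showed that every PL characteristic class has a local expression once the vertices are locally ordered. Over $\Q$ the orderings can be removed by averaging.

A.~A.~Gaifullin~\cite{G1} studied the cycles
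$$
f_\sharp(K)=\sum_{\Delta\in K,\ \mathrm{codim}\,\Delta=n}f(\Lk\Delta)\,\Delta,
$$
where the function $f$, called a {\it local formula}, is the same for all $K$. His main theorem says that the rational local formulae represent exactly the polynomials in the rational Pontrjagin classes. From his explicit formula for $p_1$ he deduced that in codimension $4$ there are no nontrivial local formulae with values in a proper subgroup of $\Q$. In~\cite{G2} he gave another proof of the rational theorem, by realizing multiples of prescribed sets of links. Recently M.~Del Zotto, A.~Gadde and P.~Putrov~\cite{DGP} proved, for colored triangulations, that links do not detect the torsion of the smooth oriented bordism ring.

We extend Gaifullin's description of the representable classes from $\Q$ to other coefficients, in all codimensions. For classes of smooth manifolds we treat every abelian group. For classes of arbitrary PL manifolds we treat every $\Z[1/6]$-module. For example, no nonzero integral or mod $q$ class of positive degree of smooth manifolds has a local formula, and for a prime $p\ge5$ no nonzero class in $\widetilde H^*(BPL;\Z_p)$ has one. What remains open is the case of PL classes that vanish on smooth manifolds, at the primes $2$ and $3$.

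In section 2 we state the results and prove a vanishing property of local classes near the fixed points of a group action. Like the untwisting argument of~\cite{DGP}, it rests on the fact that a flat bundle is locally indistinguishable from a product. Linear actions then give the smooth classification.

In section 3 we construct the nonlinear actions needed in the PL case. They come from Wall's fake lens spaces and from equivariant self-equivalences of spheres, which were studied in~\cite{BS,MaM}. In section 3.6 we give applications to denominators and to bordism.

{\bf Terminology and notation.} We use the standard PL topology of~\cite{RS1,RS2}. Manifolds are PL and have no boundary unless stated otherwise. They need not be compact, and their chains are locally finite. A coorientation of a simplex is an orientation of its link. Cooriented chains of codimension $n$ are the $n$-cochains of the dual cell complex. By $K'$ denote the barycentric subdivision of $K$, and by $X^{(i)}$ the $i$-skeleton of $X$. We write $\Z_q$ for the cyclic group, $\Z_{p^\infty}=\bigcup_\nu\Z_{p^\nu}$, and $\widehat\Z_p$ for the $p$-adic integers. By $D(G)$ denote the maximal divisible subgroup of $G$; it is the image of the evaluation $\Hom(\Q,G)\to G$ at $1$. Throughout, $n>0$.

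\section{Local formulae}

\subsection{Main definitions and results}

Following~\cite{G1}, let $\mathcal T^n(G)$ be the group of $G$-valued functions $f$ on isomorphism classes of oriented $(n-1)$-dimensional PL spheres such that $f(-L)=-f(L)$. Put $(\delta f)(L)=\sum_{v\in L}f(\Lk v)$. The cooriented chain $f_\sharp(K)$ is a cycle for all $K$ if and only if $\delta f=0$, and then $f$ is a local formula.

\begin{propos}\label{class}
For every local formula $f\in\mathcal T^n(G)$ there is a unique class $c_f\in H^n(BPL;G)$ such that $f_\sharp(K)$ is dual to $c_f(K)$ for every combinatorial manifold $K$.
\end{propos}

We call the classes $c_f$ {\it local}. We call $c\in H^n(BPL;G)$ {\it weakly local} if for arbitrarily large $m$ there are a number $R$ and a rule $z$ with the following properties:\\
1) $z$ takes each $m$-dimensional combinatorial manifold $K$ to a cooriented simplicial cycle $z(K)$ of $K'$ dual to $c(K)$;\\
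2) the coefficient of a cooriented simplex $\sigma\in K'$ depends only on the isomorphism class of the pair formed by $\sigma$ and its combinatorial $R$-neighborhood in $K$.

Local classes are weakly local. By Whitney's theorem, so is $\varepsilon w_n$ for any $\varepsilon\in G$ with $2\varepsilon=0$. These rules exist in every dimension, so adding them preserves weak locality.

A class has {\it rational type} if it is a finite sum of classes $\varphi_*P$, where $P\in H^n(BPL;\Q)$ and $\varphi:\Q\to G$ is a homomorphism. By \cite[Theorem 2.1]{G1}, $P$ has a rational local formula $f$. Then $\varphi\circ f$ is a local formula for $\varphi_*P$. So classes of rational type are local. Their restrictions to $BO$ are precisely the polynomials in the integral Pontrjagin classes with coefficients in $D(G)$.

\begin{theorem}\label{smooth}
Let $G$ be any abelian group.\\
1) The restrictions of local classes to $H^n(BO;G)$ are exactly the polynomials of degree $n$ in the Pontrjagin classes, $\deg p_j=4j$, with coefficients in $D(G)$.\\
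2) The restrictions of weakly local classes are exactly the sums of such a polynomial and a class $\varepsilon w_n$ with $2\varepsilon=0$.
\end{theorem}

\begin{theorem}\label{PL}
Let $G$ be a $\Z[1/6]$-module. For $c\in H^n(BPL;G)$ the following are equivalent: $c$ is local; $c$ is weakly local; $c$ has rational type.
\end{theorem}

\begin{corr}
Let $D(G)=0$, for example let $G$ be finitely generated, and let $f\in\mathcal T^n(G)$ be a local formula. Then $f_\sharp(K)$ is a boundary for every smoothable $K$. If in addition $G$ is a $\Z[1/6]$-module, this holds for every $K$.
\end{corr}

\begin{corr}
The only nonzero weakly local polynomial of degree $n$ in the Stiefel--Whitney classes is $w_n$. It is not local.
\end{corr}

\subsection{The characteristic class of a local formula}

We prove Proposition~\ref{class} in a slightly stronger form. The use of cones is taken from \cite[section 2.4]{G1}.

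Let $Q$ be a subcomplex of a simplicial complex $P$ such that the link of each $\Delta\in P\setminus Q$ is a PL sphere of dimension $m-\dim\Delta-1$. Then $U=|P|\setminus|Q|$ is a manifold. It deformation retracts to the union of the cells dual to these simplices. On this union $f$ defines a cellular cocycle. By $f^\sharp(P,Q)\in H^n(U;G)$ denote its class.

Let $P$ be locally finite. Triangulate $|P|\times[0,1]$ so that $|Q|\times[0,1]$ and the two ends $(P_0,Q_0)$, $(P_1,Q_1)$ are subcomplexes. We obtain a class on $U\times(0,1)$. Attach a cone over $P_0$ with vertex $v$. Removing $P_1$, $|Q|\times[0,1]$ and the cone $v*Q_0$ leaves a manifold $U\times\R$. Its class restricts to the previous one on $U\times(0,1)$. On the open cone it restricts to $f^\sharp(P_0,Q_0)$, because $\Lk(v*\Delta)=\Lk_{P_0}\Delta$. The same applies to the other end. Hence $f^\sharp$ does not depend on the triangulation, and $f^\sharp(M\times\R)$ is the pullback of $f^\sharp(M)$.

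Suppose a manifold $A$ with boundary is a closed subpolyhedron of codimension $0$ in two manifolds. They have triangulations that agree on $A$. So their classes $f^\sharp$ agree on $A$.

For $d>n$ choose a manifold $W_d$ whose stable tangent map $W_d\to BPL$ is $d$-connected. One can take the total space of a suitable bundle over an open regular neighborhood, in a Euclidean space, of a finite skeleton of $BPL$. Then $f^\sharp(W_d)=c_d(W_d)$ for a unique $c_d\in H^n(BPL;G)$.

If $\dim M<d$, there is a map $g:M\to W_d$ respecting the stable tangent bundles. It is homotopic to a proper embedding in $W_d\times\R^l$ for large $l$. The normal bundle is stably trivial, hence trivial. By the two preceding observations, $f^\sharp(M)=g^*f^\sharp(W_d)=c_d(M)$. Taking $M=W_{d'}$ we see that $c_d$ does not depend on $d$. This proves Proposition~\ref{class}.

If $P$ is finite, then $U$ deformation retracts to a compact submanifold of codimension $0$, which also lies in its double. Therefore
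\begin{equation}\label{pairs}
f^\sharp(P,Q)=c_f(U).
\end{equation}

\subsection{Vanishing near fixed points}

Let a group $\Gamma$ be the union of finite subgroups $\Gamma_1\subset\Gamma_2\subset\cdots$, and let it act on a manifold $N$ by PL homeomorphisms. Let $N_0\subset N$ be a properly embedded invariant submanifold of codimension $k$. Assume that all points of $N_0$ have the same stabilizer, of finite index in $\Gamma$. Consider a map of a finite complex $X$ to $N_0/\Gamma$, and let $\widetilde X\to X$ be the covering induced from $N_0$. The tangent microbundle of $N$ is equivariant, so we obtain a map
$$
T=E\Gamma\times_\Gamma\widetilde X\longrightarrow E\Gamma\times_\Gamma N\longrightarrow BPL.
$$
We call it a {\it test} of {\it weight} $\dim X+k$. The test is {\it finite} if $\Gamma$ is finite.

Any map $X\to BPL$ is a test of weight $\dim X$: take $\Gamma=1$ and $N_0=N=W_d$. A PL action on $\R^k$ fixing the origin gives a test $B\Gamma\to BPL$ of weight $k$. The product of two tests, with the Whitney sum map to $BPL$, is a test, and the weights add.

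\begin{propos}\label{vanish}
A weakly local class $c\in H^n(BPL;G)$ pulls back to zero on every test of weight at most $n-2$, and on every finite test of weight at most $n-1$.
\end{propos}

\begin{proof}
Take a rule $z$ of radius $R$ in dimension $m$, and put $l=m-\dim N-1$. For $m$ large there are open sets $B\subset\overline B\subset B_1\subset\R^l$ and a map $B_1\to B\Gamma$ that is $(n+1)$-connected on $B$. Indeed, one takes regular neighborhoods of a locally finite model of a skeleton of $B\Gamma$. Trivialize the induced $\Gamma$-covering $\widetilde B_1\to B_1$ over a locally finite family of relatively compact convex open sets $O_\alpha$. The transition functions are constant.

Choose $\Gamma_i$-invariant triangulations of $N$, each subdividing the previous one. Put the $i$-th one on $\{i\}\times N$, using the first one for $i\le0$. Triangulate each layer $[i,i+1]\times N$ by starring the prisms at their centers. Then $\Gamma_i$ acts simplicially on $[i,\infty)\times N$. Triangulate $\R^l$ so finely that the $(R+3)$-neighborhood of every simplex meeting $\overline B$ lies in some $O_\alpha$. Give $M=\R^l\times\R\times N$ the barycentric subdivision of the product cell structure.

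By locality, $z(M)$ is $\Gamma_i$-invariant above the level $i+R+3$. Hence, for a sufficiently large continuous function $h:B\to\R$, the cycles $O_\alpha\times z(M)$ glue to a cycle $Z$ in the manifold
$$
\mathcal M=\{[\tilde b;v,s,x]\in\widetilde B\times_\Gamma M:\ s>h(b)\}.
$$
If $\Gamma$ is finite, we take $h$ constant.

We claim that $Z$ is dual to $c(\mathcal M)$. Let $U\subset\mathcal M$ be given by $v=b$, so that $\mathcal M\cong U\times\R^l$. The projections $O_\alpha\times M\to M$ identify $U$ locally with open subsets of $M$. Thus $U$ is transversal to $Z$, and $Z\cap U$ is locally $z(M)$. For $h$ large, the local triangulations glue on the $(R+2)$-neighborhood of $U$ in $\widetilde B_1\times_\Gamma(\R\times N)$. Subdividing only near the frontier, we make the interior of this neighborhood a combinatorial manifold $K$, without changing the $R$-neighborhoods of the simplices meeting $U$. By locality, $Z\cap U$ is the restriction of $z(K)$. The claim follows.

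Therefore $c(\mathcal M)$ vanishes outside the support of $Z$. Since $B$ is open in $\R^l$, the stable tangent bundle of $\mathcal M$ is induced from $E\Gamma\times_\Gamma N$.

The support of $z(M)$ determines a closed subpolyhedron of dimension at most $m-n$ in the $(m-k)$-dimensional manifold $\R^l\times\R\times(N_0/\Gamma)$. If the weight is at most $n-2$, then
$$
(\dim X+1)+(m-n)<m-k.
$$
So the map $(x,s)\mapsto(0,s,x)$ of $X\times\R$ can be moved off this subpolyhedron by a homotopy changing $s$ by less than $1$. Lift the result to an equivariant map $\psi:\widetilde X\times\R\to M$. Then
$$
[\tilde b,x]\longmapsto[\tilde b;\psi(x,h(b)+1)]
$$
maps $\widetilde B\times_\Gamma\widetilde X$ to the complement of the support of $Z$. Hence $c$ vanishes on this space. Its map to $T$ is $(n+1)$-connected, so $c$ vanishes on $T$.

If $h$ is constant, we need to move only one copy of $X$ instead of $X\times\R$. Then weight $n-1$ is allowed.
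\end{proof}

\subsection{The classes of smooth manifolds}

\begin{proof}[Proof of Theorem~\ref{smooth}]
We have seen that all the listed classes occur. Let $c$ be weakly local, and use the same letter for its restriction to $BO$.

Recall that all torsion in $H_*(BO)$ has order $2$. A basis of $H_n(BO)$ modulo torsion is given by the classes $b_\lambda$ of the sums of Hopf bundles over $\prod_i\mathbb CP^{2\lambda_i}$, where $\lambda$ runs over the partitions of $n/4$. The dual basis consists of integral polynomials in the Pontrjagin classes.

{\it Step 1: the free part.} Put $g=\langle c,b_\lambda\rangle$. Multiply $X=\prod_{i\ge2}\mathbb CP^{2\lambda_i}$ by the test given by the action of $\Q/\Z$ on $\R^2$ by rotations. The weight is $n-4\lambda_1+2\le n-2$. Apply Proposition~\ref{vanish} and take the slant product with $[X]$. We find that the class $g\,t^{2\lambda_1}\in H^{4\lambda_1}(\mathbb CP^\infty;G)$ vanishes on $B(\Q/\Z)$, so it comes from the pair.

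The cone of $B\Z_q\to\mathbb CP^\infty$ is the Thom space of the $q$-th power of the Hopf bundle. Hence the map $H_{4\lambda_1}(\mathbb CP^\infty)\to H_{4\lambda_1}(\mathbb CP^\infty,B\Z_q)$ is the inclusion $\Z\subset\frac1q\Z$. In the limit it is $\Z\subset\Q$. Thus $g$ is the value at $1$ of a homomorphism $\Q\to G$, that is, $g\in D(G)$. Subtracting a class of rational type, we may assume that $c$ vanishes on all $b_\lambda$.

{\it Step 2: the torsion.} Let $G[2]$ be the kernel of multiplication by $2$. Define $P\in H^{n+1}(BO;G[2])$ by $\langle P,y\rangle=\langle c,\beta y\rangle$, where $y\in H_{n+1}(BO;\Z_2)$ and $\beta$ is the integral Bockstein. Then $Sq^1P=0$, and $P$ vanishes on every space on which $c$ vanishes. Restricting to $(\R P^\infty)^l$, $l>n+2$, write $P$ as a symmetric polynomial in $t_1,\dots,t_l$.

Multiply the $(n-2)$-skeleton of $(\R P^\infty)^{l-1}$ by the test given by the reflection of $\R$. The weight is $n-1$. So no exponent in $P$ exceeds $2$. Next multiply the $(n-3)$-skeleton of $(\R P^\infty)^{l-2}$ by the test given by $-1$ acting on $\R^2$. It shows that $t^4$ does not occur in $P(t,t,t_3,\dots,t_l)$. So no monomial of $P$ has two exponents equal to $2$. Therefore
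$$
P=\varepsilon\,Sq^1w_n+\varepsilon'w_{n+1},\qquad \varepsilon,\varepsilon'\in G[2],
$$
and $Sq^1P=0$ gives $\varepsilon'=0$. The class $w_n$ vanishes on $b_\lambda$, because the corresponding bundle has rank less than $n$. Subtracting $\varepsilon w_n$, we may assume that $c$ vanishes on $H_n(BO)$.

{\it Step 3: the Ext term.} Now $c\in\Ext(H_{n-1}(BO),G)$. Since the torsion has order $2$, the class $c$ is determined by its reduction $\bar c\in H^n(BO;G/2G)$, and $Sq^1\bar c=0$. The first test of Step 2 shows that no exponent in $\bar c$ exceeds $1$. Hence $\bar c$ is a multiple of $w_n$. As $Sq^1w_n\ne0$, we get $\bar c=0$. This proves the second claim.

{\it Step 4: local classes.} Let $c=c_f$. We must prove that $\varepsilon=0$. Take the join of $n$ copies of a triangulation of $\R P^2$, and remove the simplices that miss at least one copy. What remains is $(\R P^2)^n\times\R^{n-1}$, and its dual cells are products of dual cells. Let $\gamma$ be a one-sided cycle in the dual graph of $\R P^2$. On the torus $\gamma^n$ the Pontrjagin classes vanish and $w_n$ does not, so $\langle c_f,[\gamma^n]\rangle=\varepsilon$.

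This torus consists of cubes. They are dual to simplices with the link $O_n=S^0*\dots*S^0$ ($n$ factors). By (\ref{pairs}), $\varepsilon$ is a multiple of $f(O_n)$. All vertex links of $\partial\Delta^2*O_{n-1}$ have orientation reversing automorphisms, so $2f$ vanishes on them. Three of them are $O_n$, and the others come in isomorphic pairs. Hence $f(O_n)=(\delta f)(\partial\Delta^2*O_{n-1})=0$.
\end{proof}

\section{The classes of PL manifolds}

In sections 3.1--3.4 we fix a prime $p\ge5$. Homology and cohomology have coefficients $\Z_p$ unless others are shown, and $\beta$ is the mod $p$ Bockstein. At $p$ there is no difference between $BPL$ and $BSPL$. We shall obtain generators of the algebra $H_*(BSPL)$ from tests whose weight is at least $2$ less than the degree.

\subsection{The homology of $BSPL$}

Let $SF$ be the monoid of stable self-maps of degree $1$ of the sphere, and let $C=\mathop{\rm Coker}J$. The following results are due to Sullivan, Tornehave, Tsuchiya and May; see \cite[Ch.~5]{MM}, \cite[VIII, \S4]{May}, \cite{Ts} and \cite[II, \S10]{CLM}.

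\begin{propos}\label{known}
After localization at $p$ there are equivalences of $H$-spaces
$$
BSF\simeq BJ\times BC,\qquad BSPL\simeq BSO\times BC,
$$
where the projection $BSPL\to BC$ is the composite $BSPL\to BSF\to BC$. The algebra $H_*(BC)$ is free graded commutative. Its generators are homology suspensions, have degrees at least $2p(p-1)-1$, and come in pairs $y,\beta y$.
\end{propos}

The inclusion of the factor $BSO$ need not be the standard map $BSO\to BSPL$. By $s_j\in H^{4j}(BSPL)$ denote the pullback from this factor of the sum of the $2j$-th powers of the Chern roots. The class $s_j$ is primitive and detects the generator of degree $4j$ of the polynomial algebra $H_*(BSO)$.

\subsection{Fake lens spaces}

\begin{propos}\label{lens}
For every $j\ge1$ there is a PL action of $\Z_{p^\infty}$ on some $\R^k$, $k\le4j-2$, fixing the origin, such that $s_j$ is nonzero on the corresponding test.
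\end{propos}

\begin{proof}
It suffices to make $s_j$ nonzero on $B\Z_p$. A $K$-theory class of $B\Z_p$ is a $p$-adic combination $\sum n_l\chi^l$ of characters, and its $2j$-th power sum is $\sum n_ll^{2j}t^{2j}$. So the condition depends only on $j$ modulo $(p-1)/2$, and we may assume that $j\le(p-1)/2$.

In these degrees $s_j$ spans the primitive classes. For $j=1$ and $j=(p-1)/2$ it is therefore proportional to $p_1$ and to the first Wu class respectively. Both are nonzero for the rotation of $\R^2$.

Let $1<j<(p-1)/2$. Let $\Z_q$, $q=p^\nu$, act on $V=\mathbb C^{2j-1}$ by the tautological character $\chi$. Put $\mathcal L_q=S(V)/\Z_q$; its dimension is $4j-3\ge5$. We use the following facts from \cite[13A, 14A, 14E]{W}.\\
1) The group $L^s_{4j-2}(\Z[\Z_q])$ contains a unique element $x_q$ with multisignature $4(\chi-\chi^{-1})$ and Arf invariant zero.\\
2) The $\rho$-invariants of normally cobordant fake lens spaces differ by the multisignature of the cobordism, which is a virtual character.\\
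3) The join with the standard circle multiplies $\rho$ by $(1+\chi)/(1-\chi)$.

The action of $x_q$ on the identity structure gives a fake lens space $\mathcal L_q'$ normally cobordant to $\mathcal L_q$. The transfer takes $x_{pq}$ to $x_q$, so the $p$-fold covering of $\mathcal L'_{pq}$ is $\mathcal L'_q$. Thus $\Z_{p^\infty}$ acts on their common universal covering, which is a PL sphere. Let $V'\cong\R^{4j-2}$ be the open cone over it.

The stable tangent bundle of $\mathcal L'_p$ is induced from the test $B\Z_p\to BSPL$ of $V'$. Normal cobordism therefore gives $s_l(V')=s_l(V)$ on $B\Z_p$ for $l<j$.

Suppose this also holds for $l=j$. Consider the lens spaces $\mathcal L$ and $\mathcal L'$ of $V\oplus\mathbb C^2$ and $V'\oplus\mathbb C^2$, with group $\Z_p$. They have dimension $4j+1\le2p-5$. In this range $BSPL_{(p)}$ is a product of Eilenberg--MacLane spaces whose fundamental classes reduce to the $s_l$, and $SF_{(p)}$ has no homotopy. So the homotopy equivalence $\mathcal L'\to\mathcal L$ has trivial normal invariant at $p$. The group $[\mathcal L,F/PL]$ is a $p$-group, hence $\mathcal L'$ is normally cobordant to $\mathcal L$.

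But at a generator of $\Z_p$ their $\rho$-invariants differ by
$$
\pm4(\zeta-\zeta^{-1})\Bigl(\frac{1+\zeta}{1-\zeta}\Bigr)^2,\qquad\zeta=e^{2\pi i/p}.
$$
This number has valuation $-1$ at $1-\zeta$, so it is not a value of a virtual character. Thus $s_j(V')\ne s_j(V)$, and one of the two actions is as required.
\end{proof}

\subsection{Primitive classes and the Burnside ring}

Let $\omega\in H^n(BC)$ be a nonzero primitive class, regarded also as a class of $BSF$. Its suspension $a\in H^{n-1}(SF)$ is primitive, and it is nonzero by Proposition~\ref{known}.

Let $E$ be an elementary abelian $p$-group. For an element $x$ of its Burnside ring tensored with $\widehat\Z_p$, let $m_H(x)$ be the number of $H$-fixed points. The elements with all $m_H(x)\equiv1\pmod p$ form a multiplicative group $\mathcal U(E)$. Dividing $x\in\mathcal U(E)$ by its cardinality and passing to stable cohomotopy gives a map $BE\to SF$. Pulling back $a$, we obtain homomorphisms
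$$
a:\mathcal U(E)\to H^{n-1}(BE),
$$
natural in $E$.

They are not all zero. Indeed, $SF\simeq Q_0S^0$ has the cohomology of the infinite symmetric group, which is detected on elementary abelian subgroups~\cite{Q}. Fix $E$ of the least rank $r$ for which the homomorphism is nonzero.

We have $r\ge2$. By the Segal conjecture~\cite{Ca}, the group $[B\Z_p,SF]=[B\Z_p,J]\times[B\Z_p,C]$ is isomorphic to $\widehat\Z_p$, so it is indecomposable. The first factor is nonzero, since the Adams operations prime to $p$ fix the regular representation. Hence $[B\Z_p,C]=0$.

Write $E=\Gamma\oplus E_0$ with $\Gamma=\Z_p$, and put
$$
\theta=[E]-\sum_H[E/H],
$$
where $H$ runs over the $p^{r-1}$ complements of $\Gamma$ in $E$. This virtual $E$-set is $\Gamma$-free and has cardinality $0$.

\begin{propos}\label{invariant}
The class $A=a(1+\theta)$ is nonzero, is invariant under $GL(E)$, and vanishes on the proper subgroups of $E$.
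\end{propos}

\begin{proof}
The last claim follows from the choice of $r$.

By descending induction on $|H|$, every $x\in\mathcal U(E)$ is a product of factors $1+c_H[E/H]\in\mathcal U(E)$. The factors with $H\ne0$ are pulled back from groups of smaller rank, so $a$ kills them.

Let $\mu(H)=(-1)^hp^{h(h-1)/2}$, where $h$ is the rank of $H$, be the M\"obius function of the lattice of subgroups. The homomorphism
$$
\lambda(x)=p^{-r}\sum_H\mu(H)\log m_H(x)
$$
also kills the factors with $H\ne0$, because $\sum_{H'\subset H}\mu(H')=0$. It maps the group $\{1+c[E]\}$ isomorphically onto $\widehat\Z_p$. Hence $a(x)=\lambda(x)A_0$ for some $A_0\ne0$. Since $\lambda$ is $GL(E)$-invariant, so is $A_0$.

If $H$ has rank $h\ge1$ and $H\cap\Gamma=0$, then $m_H(\theta)=-p^{r-h}$. For all other $H$ we have $m_H(\theta)=0$. The number of such subgroups of rank $h$ is $p^h$ times a number prime to $p$. Their contribution to $\lambda(1+\theta)$ has valuation $h(h-1)/2$. Only $h=1$ contributes a unit, so $\lambda(1+\theta)$ is a unit.
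\end{proof}

Let $\pi:E\to E_0\subset E$ be the projection. Define $\alpha,\alpha_0:\Gamma\times E\to E$ by $\alpha(g,e)=g+e$ and $\alpha_0(g,e)=g+\pi(e)$.

\begin{propos}\label{degree}
The class $\alpha^*A-\alpha_0^*A$ has a nonzero component in some $H^j(B\Gamma)\otimes H^i(BE)$ with $i\ge1$, $j>20$ and $j\ge i+6$. If $r\ge3$, then moreover $j\ge i+2p+4$.
\end{propos}

\begin{proof}
We have $H^*(BE)=\Lambda(E^*)\otimes S(E^*)$. Write $A=\sum u^\epsilon t^ey_{\epsilon,e}$, where $u,t$ are the generators of $H^*(B\Gamma)$ of degrees $1,2$ and $y_{\epsilon,e}\in H^*(BE_0)$. In every nonzero term, $\epsilon+e$ is divisible by $p-1$ by invariance, and it is positive because $A$ vanishes on $E_0$.

Take a nonzero bihomogeneous component of $A$, of polynomial degree $d$. Then $n-1\le2d+r$. The component is invariant and divisible by $t^{p-2}$. So it is divisible by the $(p-2)$-th power of every nonzero linear form, whence
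$$
d\ge(p-2)(1+p+\dots+p^{r-1}).
$$

Let $e$ be the degree of this component in $t$. As a polynomial function on $E$ with values in $\Lambda(E^*)$, it vanishes to order $d-e$ at a generator of $\Gamma$. By invariance it vanishes to order at least $d-e$ at all $p^r$ points of $E$. For a nonzero polynomial of degree $d$ the sum of these orders is at most $dp^{r-1}$; this is the Schwartz--Zippel lemma with multiplicities~\cite{DKSS}. Thus $e\ge d(p-1)/p$.

Choose $\epsilon$ with $y_{\epsilon,e}\ne0$. In $\alpha^*A-\alpha_0^*A$ it appears in the summand
$$
\bigl((u+u')^\epsilon(t+t')^e-u^\epsilon t^e\bigr)y_{\epsilon,e},
$$
where $u',t'\in H^*(BE)$. Different summands have different degrees in $H^*(BE_0)$, so they cannot cancel.

If $\epsilon=1$, take the term $u't^e$, for which $j=2e$. If $\epsilon=0$, write $e=p^\nu e'$ with $e'$ prime to $p$; then $e'\ge p-1$. Take the term $e't^{e-p^\nu}(t')^{p^\nu}$. In both cases $i\ge1$ and
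$$
j\ge2e\,\frac{p-2}{p-1}\ge2d\,\frac{p-2}{p}\ge\frac65d,\qquad
j-i=2j-(n-1)\ge\frac25d-r.
$$
Since $d\ge18$, we get $j>20$, and $j-i>5$ for $r=2$. For $r\ge3$ we use $d\ge3p^{r-1}$ and get $j-i\ge p^{r-1}\ge2p+4$.
\end{proof}

\subsection{Construction of the action}

The next proposition will make a surgery obstruction vanish.

\begin{propos}\label{Ktheory}
Let $l\ge i+1$ if $r=2$, and $l\ge i+2p-1$ if $r\ge3$. Suppose that a class in $\widetilde{KU}^0(BE^{(l)})_{(p)}$ vanishes on $BH^{(i)}$ for every subgroup $H\subset E$ of order $p$. Then it vanishes on $BE^{(i)}$.
\end{propos}

\begin{proof}
Otherwise the class has a leading term $z$ in the Atiyah--Hirzebruch spectral sequence. This is an integral class of $BE$, of positive even degree at most $i$, which is nonzero on the last page. Integral classes of $BE$ of positive degree are determined by their reductions mod $p$, and we identify them with these.

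Recall that $d_{2p-1}$ is the Milnor operation $Q_1$, up to a unit. On $\Lambda(E^*)\otimes S(E^*)$ the operations $Q_0=\beta$ and $Q_1$ are the Koszul differentials $u_b\mapsto t_b$ and $u_b\mapsto t_b^p$. Both are exact in positive exterior degrees. We show that $z\in\mathop{\rm im}Q_1Q_0$. Then $z$ is a $d_{2p-1}$-boundary, a contradiction.

The spectral sequence of $BH^{(i)}$ has no differentials hitting even degrees, so $z$ vanishes on each $BH$. Thus the component of $z$ of exterior degree $0$ is a homogeneous polynomial vanishing at all points of $E$. Such polynomials form the ideal generated by the elements $t_bt_{b'}^p-t_b^pt_{b'}=Q_1Q_0(u_bu_{b'})$. If $r=2$, then $Q_0z=0$ shows that there are no other components.

If $r\ge3$, the bound on $l$ gives $Q_1z=0$ as well. We prove, by induction on the polynomial degree, that a bihomogeneous $z'\in\ker Q_0\cap\ker Q_1$ of positive exterior degree lies in $\mathop{\rm im}Q_1Q_0$. Write $z'=Q_1y$. The element $Q_0y$ lies in both kernels and has smaller polynomial degree, so $Q_0y=Q_0Q_1y'$. Then $y-Q_1y'=Q_0y''$, and $z'=Q_1Q_0y''$.
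\end{proof}

Let $\Gamma=\Z_p$ act by scalars on $V=\mathbb C^{k/2}$, $k\ge6$, and put $\mathcal L=S(V)/\Gamma$. We recall two known facts.

\smallskip
{\it Stable range} (compare~\cite{BS}). Let $\mathcal F$ be the connected monoid of equivariant self-maps of $S(V)$ of degree $1$. For a finite complex $Y$ with trivial action, consider the multiplicative map $[Y,\mathcal F]\to\pi^0_\Gamma(Y)$ to equivariant stable cohomotopy. If $\dim Y\le k-2$, its image consists of all classes of degree $1$ whose geometric fixed point class is $1$. If $\dim Y\le k-3$, it is injective.

Here is the count of dimensions. The map $S^{k-1}\to QS^{k-1}$ is $(2k-3)$-connected, and $S(V)$ is a free complex of dimension $k-1$. So the map from $\mathcal F$ to the space of stable equivariant self-maps of $S^V$ of degree $1$, relative to $S^0$, is $(k-2)$-connected. On the space of stable equivariant maps $S^0\to S^V$, passing to geometric fixed points is $k$-connected. Finally, on stable self-maps this passage has a section.

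\smallskip
{\it Block automorphisms.} Let $\mathcal S$ be the base point component of the space of self-homotopy equivalences of $\mathcal L$ modulo block PL homeomorphisms. By surgery theory~\cite{Qu,R}, $\mathcal S$ is nilpotent of finite type. At $p$ it is a component of the infinite loop space of the (shifted) fibre of the assembly map. This spectrum is a module over $\mathbb L(\Z)_{(p)}\simeq KO_{(p)}$. The groups $\pi_h(\mathcal S)$ are the simple structure sets of $\mathcal L\times D^h$ relative to the boundary. At $p$ they are zero for odd $h$ and torsion free for even $h$, see~\cite{BMNR}. So the module is free on generators of even degrees. Hence $\mathcal S_{(p)}$ is a retract of a product of copies of $BU_{(p)}$.

\begin{propos}\label{cokJ}
Every nonzero primitive class $\omega\in H^n(BC)$ is nonzero on some finite test of weight at most $n-2$.
\end{propos}

\begin{proof}
Take $E$, $\theta$, $i$, $j$ as in section 3.3, so that $n=i+j+1$. Let $k$ be the even one of the numbers $j-2$, $j-3$. Then $k-3\ge i$, and $l=k-2$ satisfies the hypothesis of Proposition~\ref{Ktheory}.

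The virtual $(\Gamma\times E)$-sets $1+\alpha^*\theta$ and $1+\alpha_0^*\theta$ define elements of $\pi^0_\Gamma(BE)$. They have degree $1$ and fixed point class $1$, since $\theta$ is $\Gamma$-free and has cardinality $0$. So they are represented by maps $\phi_1,\phi_0:BE^{(l)}\to\mathcal F$. Put $\phi=\phi_1\phi_0^{-1}$.

Let $H\subset E$ have order $p$. We claim that $\alpha^*\theta$ and $\alpha_0^*\theta$ agree on $\Gamma\times H$. If $H=\Gamma$, both are pulled back from the restriction of $\theta$ to $\Gamma$, which is zero. Otherwise there is an automorphism of $E$ that is the identity on $\Gamma$ and agrees with $\pi$ on $H$. It preserves $\theta$ and carries $\alpha$ to $\alpha_0$ on $\Gamma\times H$. This proves the claim. Since $i\le k-3$, the map $\phi$ is null-homotopic on $BH^{(i)}$.

Put $Y=BE^{(i)}$, and consider the composite $BE^{(l)}\to\mathcal F\to\mathcal S$. By Proposition~\ref{Ktheory} its restriction to $Y$ is null-homotopic at $p$. It is null-homotopic at every other prime, because there $BE^{(l)}$ has no reduced cohomology below degree $l$, and $i<l$. A map from a finite complex to a nilpotent space of finite type is null-homotopic if it is so at every prime. Therefore the family $\phi|_Y$ of self-equivalences of $\mathcal L$ deforms to a family of block PL homeomorphisms.

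Use $\phi|_Y$ as a clutching function. It gives a fibration over $X=\Sigma Y$ with fibre $S(V)$ and a free action of $\Gamma$. We have shown that its quotient is fibre homotopy equivalent to a block bundle with fibre $\mathcal L$. Pull this bundle back to a regular neighborhood of $X$ in a Euclidean space, pass to the $p$-fold covering, and cone off block by block. The result is a $k$-disk block bundle with a PL action of $\Gamma$ that fixes the zero section. Its interior $N$, with the zero section $N_0$, gives a test $X\times B\Gamma\to BSPL$ of weight
$$
i+1+k\le i+j-1=n-2.
$$

Since $N_0$ is parallelizable, the spherical fibration of this test is the Borel construction on the clutched fibration. It is the sum of the fibration of $V$ and the fibration with clutching function
$$
(1+\alpha^*\theta)(1+\alpha_0^*\theta)^{-1}:Y\times B\Gamma\to SF.
$$
As $\omega$ is primitive, its component in $H^{i+1}(X)\otimes H^j(B\Gamma)$ is the suspension of the corresponding component of $\alpha^*A-\alpha_0^*A$. This is nonzero by Proposition~\ref{degree}, because $H^i(BE)\to H^i(Y)$ is injective.
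\end{proof}

\subsection{Arbitrary coefficients}

We say that a class in $H_d(BPL;\Z_{p^\nu})$ has {\it margin} $\mu$ if it comes from a finite test of weight at most $d-\mu$. Margins add under products. A Bockstein lowers the margin by $1$.

\begin{propos}\label{power}
Let $y\in H_d(BPL;\Z_{p^\nu})$ have margin $2$, with $d$ even. Then there is a class in $H_{pd}(BPL;\Z_{p^{\nu+1}})$ of margin $2$ that is congruent to $y^p$ modulo $p$.
\end{propos}

\begin{proof}
Let $y$ come from a test $T$ of weight $w\le d-2$, with data $\Gamma,N,N_0,X$. The wreath product $\Gamma\wr\Z_p$ acts on $N^p\times S^1$, the quotient $\Z_p$ rotating the circle. With the submanifold $N_0^p\times S^1$ and the complex $X^p\times_{\Z_p}S^1$, this is a test of weight $pw+1\le pd-2$. Its space is the mapping torus of the cyclic permutation of $T^p$.

Represent $y$ by an integral chain $\tilde y$ of $T$ with $\partial\tilde y=p^\nu x$. Then $\partial(\tilde y^{\times p})$ is $p^\nu$ times the sum of the $p$ cyclic permutations of $x\times\tilde y^{\times(p-1)}$. These are cycles modulo $p$, and they are homologous modulo $p$ in the mapping torus. So their sum is a boundary modulo $p$. Correcting $\tilde y^{\times p}$ by $p^\nu$ times a chain, we obtain a cycle modulo $p^{\nu+1}$.
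\end{proof}

\begin{proof}[Proof of Theorem~\ref{PL}]
We only need to prove that a weakly local class $c$ has rational type. Fix a prime $p\ge5$.

{\it Step 1: generators.} The map $B\Z_{p^\infty}\to\mathbb CP^\infty$ is a mod $p$ homology equivalence. So Proposition~\ref{lens} gives classes $b_j\in H_{4j}(BPL;\Z_p)$ with $\langle s_j,b_j\rangle\ne0$ that lift to classes modulo every $p^\nu$. These lifts come from finite subgroups of $\Z_{p^\infty}$, so they have margin $2$.

Let $I$ be the space of indecomposables of $H_*(BC;\Z_p)$; it is dual to the primitive classes. By Proposition~\ref{cokJ} there is a set $\mathcal Y\subset H_*(BPL;\Z_p)$ of classes of margin $2$ that projects to a basis of $I/\ker\beta$. On $I$ we have $\ker\beta=\mathop{\rm im}\beta$. Thus the classes $b_j$ and $\beta y$, $y\in\mathcal Y$, form a basis of the kernel of $\beta$ on the indecomposables of $H_*(BPL;\Z_p)$, and $\mathcal Y$ completes this basis. By Proposition~\ref{known}, the algebra $H_*(BPL;\Z_p)$ is freely generated by all $b_j$, $y$ and $\beta y$.

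{\it Step 2: the torsion.} Recall the formula $\beta_{\nu+1}(y^{p^\nu})=y^{p^\nu-1}\beta y$ for the higher Bocksteins of an even-dimensional class in an infinite loop space \cite[I, \S4]{CLM}. It shows that the page $\mathcal E^\nu$, $\nu\ge2$, of the Bockstein spectral sequence is freely generated by the classes
$$
b_j,\qquad y^{p^{\nu-1}},\qquad \beta_\nu\bigl(y^{p^{\nu-1}}\bigr)\qquad(y\in\mathcal Y\text{ of even degree}).
$$
In particular $\mathcal E^\infty=\Z_p[b_1,b_2,\dots]$.

By Proposition~\ref{power}, generators of the first two kinds lift to classes modulo $p^\nu$ of margin $2$. Those of the third kind lift with margin $1$. The same holds for $b_j$, $y$, $\beta y$ when $\nu=1$. Hence every monomial of $\mathcal E^\nu$ outside $\ker\beta_\nu$ has a lift of margin $2$.

Choose monomials forming a basis of $\mathcal E^\nu/\ker\beta_\nu$. The lift of such a monomial of degree $d$ is a chain map to $C_*(BPL;\Z)$ from the complex $p^\nu:\Z\to\Z$, placed in degrees $d$ and $d-1$. It factors through a finite test of weight at most $d-2$. The class $c$ could be nonzero on this complex only for $d=n$ or $d=n+1$. In both cases it is zero by Proposition~\ref{vanish}.

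Take these complexes for all $p\ge5$ and all $\nu$, and add cycles forming a basis of $H_*(BPL;\Z)$ modulo torsion. By the defining property of the Bockstein spectral sequence, their direct sum maps to $C_*(BPL;\Z)$ by a chain equivalence over $\Z[1/6]$. We draw two conclusions. A weakly local class kills the torsion of $H_n(BPL;\Z)$. If it kills all of $H_n(BPL;\Z)$, it is zero.

{\it Step 3: divisibility.} The functor $\Ext(\Z_{p^\infty},-)$ takes a free abelian group to its $p$-adic completion. By $\widehat H_*(T)$ denote the homology of the completed singular chain complex of a space $T$. Applying the functor to a cocycle, we see that a class in $H^n(T;G)$ induces a $\widehat\Z_p$-linear map $\widehat H_n(T)\to\Ext(\Z_{p^\infty},G)$, naturally in $T$. In particular we have
$$
\widehat c:H_n(BPL;\Z)\otimes\widehat\Z_p\longrightarrow\Ext(\Z_{p^\infty},G).
$$

The class $b_j$ lifts to a class $\widehat b_j$ coming from $\widehat H_{4j}(B\Z_{p^\infty})=\widehat\Z_p$. For $x\in H_{n-4j}(BPL;\Z)$, the product $\widehat b_jx$ comes from the product of the test of Proposition~\ref{lens} and $BPL^{(n-4j)}$. This test has weight at most $n-2$, so $\widehat c(\widehat b_jx)=0$. By the description of $\mathcal E^\infty$ and Nakayama's lemma, these products and the torsion generate the domain of $\widehat c$. So $\widehat c=0$.

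For $p=2,3$ we have $\Ext(\Z_{p^\infty},G)=0$. The exact sequence
$$
\Hom(\Q,G)\longrightarrow G\longrightarrow\Ext(\Q/\Z,G)=\prod_p\Ext(\Z_{p^\infty},G)
$$
now shows that the values of $c$ on $H_n(BPL;\Z)$ lie in $D(G)$. Since $c$ kills the torsion, they extend to a homomorphism $H_n(BPL;\Q)\to G$. This homomorphism defines a class $c'$ of rational type with the same values. The class $c-c'$ is weakly local, so it is zero by Step 2.
\end{proof}

\subsection{Denominators and bordism}

The following corollary was proved in \cite[section 3.6]{G1} for the first Pontrjagin class.

\begin{corr}
The values of a local formula for a nonzero class in $H^n(BPL;\Q)$ generate the whole additive group $\Q$. In particular, every prime power divides the denominator of some value.
\end{corr}

\begin{proof}
A proper subgroup $G\subset\Q$ has $D(G)=0$. Apply Theorem~\ref{smooth} and the isomorphism $H^n(BPL;\Q)\cong H^n(BO;\Q)$.
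\end{proof}

Let $\mathcal T_*$ be the chain complex generated by the oriented PL spheres, with $-L$ the negative of $L$, so that $\mathcal T^*(G)=\Hom(\mathcal T_*,G)$. The sum of the vertex links defines a homomorphism $\iota:\Omega_n^{SPL}\to H_n(\mathcal T_*)$. By~\cite{G2}, its kernel and cokernel are torsion groups.

\begin{corr}
The group $H_n(\mathcal T_*)$ is the direct sum of a torsion group and a copy of $\Omega_n^{SO}\otimes\Q$. The homomorphism $\iota$ kills the torsion of $\Omega_n^{SO}$ and all elements of $\Omega_n^{SPL}$ of finite order prime to $6$.
\end{corr}

\begin{proof}
The projection of $\mathcal T_n$ to $G=\mathcal T_n/\partial\mathcal T_{n+1}$ is a local formula, and its characteristic number is $\iota$. By Theorem~\ref{smooth}, the restriction of $\iota$ to $\Omega_n^{SO}$ factors through a homomorphism $\Omega_n^{SO}\otimes\Q\to G$. Its image lies in $H_n(\mathcal T_*)$, because $G/H_n(\mathcal T_*)\subset\mathcal T_{n-1}$ has no nonzero divisible subgroups. We obtain a section of the map $H_n(\mathcal T_*)\to H_n(\mathcal T_*)\otimes\Q\cong\Omega_n^{SO}\otimes\Q$. For the claim on $\Omega_n^{SPL}$, apply Theorem~\ref{PL} to $G\otimes\Z[1/6]$.
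\end{proof}

The claim on the torsion of $\Omega_n^{SO}$ is the counterpart of the result of~\cite{DGP} quoted in the introduction.

\begin{note}
Over $\Q$ a local formula is determined by its class up to a coboundary~\cite{G1}. This fails for $G=\Z_2$. For a $3$-sphere $L$, let $f(L)$ be the number of its tetrahedra modulo $2$. On a $4$-sphere, $\delta f$ is five times the number of $4$-simplices, which is twice the number of tetrahedra. So $f$ is a local formula. We have $c_f=0$ by Theorem~\ref{smooth}, since $BO\to BPL$ is $7$-connected. However, $\partial\Delta^2*\partial\Delta^2$ has nine tetrahedra and six isomorphic vertex links. So $f$ is nonzero on this sphere, while every coboundary vanishes on it.
\end{note}

\begin{note}
We do not know whether the local classes in $H^n(BPL;G)$ have rational type for every $G$. By Theorem~\ref{smooth}, only classes that vanish on $BO$ are in question, so the answer is positive for $n\le6$. At the prime $3$ the estimate of Proposition~\ref{degree} is not available, and at the prime $2$ neither is Proposition~\ref{known}.
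\end{note}

\begin{thebibliography}{99}

\bibitem{BMNR} L.~Balko, T.~Macko, M.~Niepel, T.~Rusin, {\it Higher simple structure sets of lens spaces with the fundamental group of arbitrary order}, arXiv:1909.03060.

\bibitem{BS} J.~C.~Becker, R.~E.~Schultz, {\it Equivariant function spaces and stable homotopy theory I}, Comment. Math. Helv. {\bf 49} (1974).

\bibitem{Ca} G.~Carlsson, {\it Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. {\bf 120} (1984).

\bibitem{C} J.~Cheeger, {\it Spectral geometry of singular Riemannian spaces}, J. Differential Geom. {\bf 18} (1983).

\bibitem{CLM} F.~R.~Cohen, T.~J.~Lada, J.~P.~May, {\it The homology of iterated loop spaces}, Lecture Notes in Math. {\bf 533}, Springer, 1976.

\bibitem{DGP} M.~Del Zotto, A.~Gadde, P.~Putrov, {\it Multipartite entanglement, TQFT partition functions and PL bordism}, arXiv:2611.07000.

\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf, M.~Sudan, {\it Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. {\bf 42} (2013).

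\bibitem{GGL} A.~M.~Gabrielov, I.~M.~Gelfand, M.~V.~Losik, {\it Combinatorial computation of characteristic classes}, Funct. Anal. Appl. {\bf 9} (1975).

\bibitem{G1} A.~A.~Gaifullin, {\it Local formulae for combinatorial Pontrjagin classes}, arXiv:math/0407035 (whose numbering we use); full version in Izv. Math. {\bf 68} (2004), 861--910.

\bibitem{G2} A.~A.~Gaifullin, {\it Construction of combinatorial manifolds with the prescribed sets of links of vertices}, arXiv:0801.4741.

\bibitem{GMP} I.~M.~Gelfand, R.~D.~MacPherson, {\it A combinatorial formula for the Pontrjagin classes}, Bull. Amer. Math. Soc. {\bf 26} (1992).

\bibitem{HT} S.~Halperin, D.~Toledo, {\it Stiefel--Whitney homology classes}, Ann. of Math. {\bf 96} (1972).

\bibitem{LR} N.~Levitt, C.~Rourke, {\it The existence of combinatorial formulae for characteristic classes}, Trans. Amer. Math. Soc. {\bf 239} (1978).

\bibitem{MM} I.~Madsen, R.~J.~Milgram, {\it The classifying spaces for surgery and cobordism of manifolds}, Princeton Univ. Press, 1979.

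\bibitem{MaM} B.~M.~Mann, E.~Y.~Miller, {\it Characteristic classes for spherical fibrations with fibre-preserving free group actions}, Pacific J. Math. {\bf 108} (1983).

\bibitem{May} J.~P.~May, {\it $E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F.~Quinn, N.~Ray and J.~Tornehave, Lecture Notes in Math. {\bf 577}, Springer, 1977.

\bibitem{Q} D.~Quillen, {\it The Adams conjecture}, Topology {\bf 10} (1971).

\bibitem{Qu} F.~Quinn, {\it A geometric formulation of surgery}, in: Topology of manifolds, Markham, 1970.

\bibitem{R} A.~A.~Ranicki, {\it Algebraic $L$-theory and topological manifolds}, Cambridge Univ. Press, 1992.

\bibitem{RS1} C.~P.~Rourke, B.~J.~Sanderson, {\it Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{RS2} C.~P.~Rourke, B.~J.~Sanderson, {\it Block bundles I--III}, Ann. of Math. {\bf 87} (1968).

\bibitem{Ta} L.~R.~Taylor, {\it Stiefel--Whitney homology classes}, Quart. J. Math. Oxford {\bf 28} (1977).

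\bibitem{Ts} A.~Tsuchiya, {\it Characteristic classes for PL micro bundles}, Nagoya Math. J. {\bf 43} (1971), 169--198.

\bibitem{W} C.~T.~C.~Wall, {\it Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{Wh} H.~Whitney, {\it On the theory of sphere-bundles}, Proc. Nat. Acad. Sci. USA {\bf 26} (1940).

\end{thebibliography}

\end{document}
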